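\documentclass[letterpaper,leqno,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\operatorname{P}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Limit Theorem for\\ Shortest Paths through Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{AMS subject classifications:} Primary 60F15; secondary 60K35, 60D05.}%
\footnotetext{\textit{Keywords and phrases:} shortest path, Fermat distance, first-passage percolation, conformal metric.}}

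\begin{abstract}
Draw $n$ independent points from a positive continuous density $f$ on a compact Riemannian manifold $(M,g_1)$ of dimension $d>1$, and charge each edge the $p$th power of its length, where $p>1$. Hwang, Damelin and Hero showed that the rescaled cost of the shortest path converges, uniformly over separated endpoints, to a constant times the distance of the metric $f^{2(1-p)/d}g_1$. Their bound on the deviation probability is $\exp(-\theta n^{1/(d+2p)})$. We give a short proof that uses no earlier result on first-passage percolation and yields the smaller bound $\exp(-\theta n^{1/(d+2p-1)})$. The same proof covers noncompact manifolds on which the limiting distance is complete.
\end{abstract}

\section{Introduction}

Shortest paths through a random sample are used in data analysis to measure distance in a way that reflects both the shape of the underlying space and the density of the data. When edge lengths are raised to a power $p>1$, these paths prefer many small steps and are drawn toward regions of high density. This paper concerns the law of large numbers for their cost.

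For graphs that span the whole sample, such laws go back to \citet{BHH}. Paths between two given points belong to first-passage percolation, and \citet{HN97,HN01} developed the theory of power-weighted paths through a homogeneous Poisson process in $\R^d$. \citet{HDH} proved the limit theorem for an i.i.d.\ sample with nonuniform density on a Riemannian manifold.

The limit is now often called the Fermat distance. \citet{GJS} gave another proof of convergence, for fixed endpoints in Euclidean domains and their isometric images. They take the homogeneous case from the concentration and wandering estimates of \citet{HN01}. Later work treats nearby endpoints \citep{FBMG}, local rates \citep{GLMM} and path-dependent powers \citep{GJW}, in each case building on the earlier limit theorems.

Here we prove the theorem of Hwang, Damelin and Hero from the beginning, including the homogeneous case and the positivity of the limiting constant. Beyond elementary facts about Poisson processes and Riemannian distances, the only tool is Talagrand's convex distance inequality.

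\section{Main results}

Let $(M,g_1)$ be a connected smooth Riemannian manifold without boundary, of dimension $d>1$. Write $\dist_1$ for its distance and $B(x;r)$ for its open balls. Let $X_1,X_2,\dots$ be i.i.d.\ with a continuous, strictly positive density $f$ with respect to the Riemannian volume, and put $\cX_n=\{X_1,\dots,X_n\}$.

Fix $p>1$. A path from $x$ to $y$ through a finite set $A$ is a sequence $x=u_0,u_1,\dots,u_k=y$ whose inner vertices belong to $A$. Its \emph{cost} is $\sum_i\dist_1(u_{i-1},u_i)^p$, and $L(x,y;A)$ denotes the least cost of such a path. A \emph{shortest path} is one that attains this minimum, and we always take its vertices to be distinct. Enlarging $A$ can only decrease $L(x,y;A)$. The same notation is used in $\R^d$ with the Euclidean distance.

\subsection{Main result}

The distance associated with $g_p=f^{2(1-p)/d}g_1$ is
\[
 \dist_p(x,y)=\inf_\gamma\int_\gamma f^{(1-p)/d}\,ds,
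\]
where $\gamma$ runs over piecewise smooth curves from $x$ to $y$ and $ds$ is $g_1$-arc length. It induces the topology of $M$. It is complete when $M$ is compact, and more generally when $g_1$ is complete and $f$ is bounded.

\begin{theorem}\label{thm:main}
There is a constant $C(d,p)\in(0,\infty)$, depending only on $d$ and $p$, with the following property. Suppose that $\dist_p$ is complete. Let $K\subset M$ be compact and let $b,\eps>0$. Then there is $\theta>0$ such that, for all large $n$,
\[
 \Pr\Biggl(\sup_{\substack{x,y\in K\\ \dist_1(x,y)\ge b}}
 \biggl|\frac{L(x,y;\cX_n)}{n^{(1-p)/d}\dist_p(x,y)}-C(d,p)\biggr|>\eps\Biggr)
 \le\exp\bigl(-\theta n^{1/(d+2p-1)}\bigr).
\]
\end{theorem}

For compact $M$, the choice $K=M$ gives the main theorem of \citet[Theorem~1]{HDH}, with $1/(d+2p-1)$ in place of $1/(d+2p)$. The conclusion determines $C(d,p)$, so the constant is the same as theirs. The choice $K=\{x,y\}$ and the Borel--Cantelli lemma give an almost sure limit.

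\begin{corollary}\label{cor:as}
If $\dist_p$ is complete, then for all $x,y\in M$,
\[
 n^{(p-1)/d}L(x,y;\cX_n)\to C(d,p)\dist_p(x,y)\quad\text{a.s.}
\]
\end{corollary}

\subsection{Discussion}

Several ingredients come from \citet{HDH}: the empty region around an edge of a shortest path, subadditivity by pasting, the use of Talagrand's inequality by moving vertices, and comparison in normal coordinates. Concentration of passage times by this inequality goes back to \citet{Tal}. Placing the sample between two homogeneous Poisson processes is as in \citet{GJS}, who also bound the arc length of shortest paths. Lemma~\ref{lem:length} is a form of the classical path-counting argument of percolation theory.

The simplification comes from three choices.

(i) We define the constant through paths restricted to a cube whose side is proportional to the distance between the endpoints. These cubes are nested, so subadditivity survives. The restricted problem fits in one chart, and it gives both the upper and the lower bound on $M$. We therefore never have to show that a shortest path stays in a tube, a ball or a chart.

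(ii) We prove concentration for the Poisson process, with the cells of a grid as coordinates. The only further inputs are the limit of the mean and one exponential moment. This removes the branching process, the separate Azuma--Hoeffding estimate and the de-Poissonization of means used by \citet{HDH}. Counting cells in place of vertices also improves the exponent.

(iii) We state the local estimate for pairs of \emph{sample points}. Paths can be cut and joined at sample points with no change in cost. The passage from local to global then needs no continuity estimate for $L$ in its endpoints and no atlas.

Theorem~2 of \citet{HDH} states Corollary~\ref{cor:as} assuming only that $g_1$ is complete. Its proof uses the compactness of closed $\dist_p$-balls, which is equivalent to our hypothesis. The appendix shows that, for unbounded $f$, completeness of $g_1$ alone is not enough.

\section{Main proofs}

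Throughout, $\alpha=1/(d+2p-1)$ and $C=C(d,p)$. The letters $c$ and $\theta$ denote positive constants that may change from line to line.

\subsection{Convergence in a Euclidean cube}

Let $\cH$ be a Poisson process of unit intensity in $\R^d$, and let $e_1$ be the first coordinate vector. For $t>0$ put
\[
 Q_t=[-2t,2t]^d,\qquad \ell_t=L(0,te_1;\cH\cap Q_t).
\]
The direct edge shows that $\ell_t\le t^p$. Fix a measurable choice of shortest path, and let $\Lambda_t$ be its arc length, that is, the sum of the Euclidean lengths of its edges.

Since $p>1$, we can fix $0<\eta<1/(6\sqrt d)$ with $2(\frac12+\eta)^p<1$.

\begin{lemma}\label{lem:hole}
If $uv$ is an edge of a shortest path through $A\subset\R^d$, then the ball $B\bigl(\frac{u+v}2;\eta|u-v|\bigr)$ contains no point of $A$.
\end{lemma}

\begin{proof}
A detour through a point of this ball costs at most $2(\frac12+\eta)^p|u-v|^p$, which is less than $|u-v|^p$.
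\end{proof}

The next two lemmas are proved in Section~\ref{sec:mean}. The second one defines the constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:length}
There is $\beta=\beta(d,p)>0$ such that $\E\exp(\Lambda_t-\beta\ell_t)\le2e$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{lem:mean}
The limit $C(d,p)=\lim_{t\to\infty}\E\ell_t/t$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proposition}\label{prop:cube}
For every $\eps>0$ there is $\theta>0$ such that, for all large $t$,
\[
 \Pr(|\ell_t-Ct|>\eps t)\le\exp(-\theta t^{d\alpha}).
\]
\end{proposition}

We use the inequality of \citet[Theorem~4.1.1]{Tal}. For an event $E'$ in a finite product of probability spaces and $u>0$, it says that
\[
 \Pr(E')\Pr\bigl(d_c(\,\cdot\,,E')\ge u\bigr)\le e^{-u^2/4},
 \qquad
 d_c(\omega,E')=\sup_{\sum s_i^2\le1}\ \inf_{\omega'\in E'}\ \sum_{i:\,\omega_i\ne\omega_i'}s_i .
\]
Let $E$ be another event. Suppose that for each $\omega\in E$ there is a set of at most $k$ coordinates such that every $\omega'\in E'$ differs from $\omega$ in at least $j$ of them. Giving these coordinates the weight $k^{-1/2}$ shows that $d_c(\omega,E')\ge j/\sqrt k$ on $E$. Hence
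\begin{equation}\label{eq:tal}
 \Pr(E)\Pr(E')\le\exp\bigl(-j^2/(4k)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $h=t^\alpha$, so that $t/h^{2p-1}=h^d=t^{d\alpha}\le t$. Divide $Q_t$ into congruent cubic cells of side between $h$ and $2h$. The restrictions of $\cH$ to the cells are independent, and they will be our coordinates. Let $G$ be the event that every cell contains a point of $\cH$ and that $\Lambda_t\le\beta\ell_t+t$. By Lemma~\ref{lem:length} and Markov's inequality,
\begin{equation}\label{eq:G}
 \Pr(G^c)\le(4t/h)^de^{-h^d}+2e^{1-t}.
\end{equation}
On $G$, Lemma~\ref{lem:hole} shows that every edge of the shortest path has length at most $2\sqrt d\,h/\eta$.

For $s\le3Ct$ consider the events
\[
 E=G\cap\{\ell_t\le s\},\qquad E'=G\cap\{\ell_t\ge s+\eps t\}.
\]
Let $\omega\in E$. Its shortest path has arc length at most $(3\beta C+1)t$, and an arc of length $h$ meets at most $3^d$ cells. So the path meets at most $k=c_1t/h$ cells, with $c_1=c_1(d,p)$.

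Suppose that $\omega'\in E'$ differs from $\omega$ in exactly $J$ of these cells. In each of the $J$ cells, choose one point of $\omega'$ and move to it all inner vertices of the path that lie in that cell. Then erase loops. The result is a path through $\omega'$ that visits each chosen point at most once. Thus all but at most $2J$ of its edges are edges of the original path. Each vertex moved by at most $2\sqrt d\,h$, so the new edges have length at most $c_2h$, with $c_2=c_2(d,p)$. It follows that
\[
 \eps t\le\ell_t(\omega')-\ell_t(\omega)\le2J(c_2h)^p .
\]
We may therefore apply \eqref{eq:tal} with $j=\eps t/(2(c_2h)^p)$, and we obtain
\begin{equation}\label{eq:two}
 \Pr(E)\Pr(E')\le\exp\bigl(-c\eps^2t/h^{2p-1}\bigr)=\exp\bigl(-c\eps^2t^{d\alpha}\bigr).
\end{equation}

Let $m_t$ be a median of $\ell_t$. For large $t$, Markov's inequality and Lemma~\ref{lem:mean} give $m_t\le2\E\ell_t\le3Ct$, and \eqref{eq:G} gives $\Pr(G^c)\le1/6$. If $s=m_t$ then $\Pr(E)\ge1/3$, and if $s=m_t-\eps t$ then $\Pr(E')\ge1/3$. Using \eqref{eq:two} in both cases,
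\[
 \Pr(|\ell_t-m_t|\ge\eps t)\le6\exp(-c\eps^2t^{d\alpha})+\Pr(G^c)\le\exp(-\theta t^{d\alpha}).
\]
Since $0\le\ell_t\le t^p$, this implies $|\E\ell_t-m_t|\le\eps t+o(1)$. By Lemma~\ref{lem:mean}, $|m_t-Ct|\le2\eps t$ for large $t$. This proves the proposition with $3\eps$ in place of $\eps$.
\end{proof}

\subsection{Convergence on the manifold}

From now on we write $D=\dist_p$. Uniformly for $x$ in a compact set,
\begin{equation}\label{eq:D}
 D(x,w)=(1+o(1))\,f(x)^{(1-p)/d}\dist_1(x,w)
\end{equation}
as either of the two distances tends to zero. Indeed, $f/f(x)$ is close to $1$ on a small normal ball $B(x;\rho)$. Radial geodesics give the upper bound. For the lower bound, a curve from $x$ that leaves this ball must first travel a $g_1$-length of at least $\rho$ inside it.

Put $U(x,y)=\{w\in M: D(x,w)\le D(x,y)\}$.

\begin{lemma}\label{lem:local}
Let $K'\subset M$ be compact and let $\eps>0$. For every sufficiently small $r>0$ there is $\theta>0$ such that, for all large $n$, the following event $E_n$ has probability at least $1-\exp(-\theta n^\alpha)$. For all $x,y\in\cX_n$ with $x\in K'$ and $r\le D(x,y)\le4r$,
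\begin{align}
 n^{(p-1)/d}L(x,y;\cX_n)&\le(C+\eps)D(x,y),\label{eq:up}\\
 n^{(p-1)/d}L(x,y;\cX_n\cap U(x,y))&\ge(C-\eps)D(x,y).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
There are fewer than $n^2$ ordered pairs of sample points. So it suffices to condition on $X_1=x$ and $X_2=y$, with $x,y$ as in the statement, and to bound the probability of failure uniformly in $x,y$. Put $\cX=\{X_3,\dots,X_n\}$ and $\rho=\dist_1(x,y)$. Let $\delta>0$ be small in terms of $\eps$, $d$ and $p$.

For small $r$ there are normal coordinates $\varphi\colon Q_\rho\to M$ with $\varphi(0)=x$ and $\varphi(\rho e_1)=y$. Let $\tilde f$ be the Lebesgue density of the sampling law in these coordinates. By compactness, the continuity of $f$ and \eqref{eq:D}, once $r$ is small enough the ratios
\begin{equation}\label{eq:ratios}
 \frac{\dist_1(\varphi(u),\varphi(v))}{|u-v|},\qquad
 \frac{\tilde f(u)}{f(x)},\qquad
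 \frac{D(x,y)}{f(x)^{(1-p)/d}\rho}
\end{equation}
lie in $[1-\delta,1+\delta]$ for all distinct $u,v\in Q_\rho$, and $U(x,y)\subset B(x;2\rho)\subset\varphi(Q_\rho)$. Setting $L^*=L(x,y;\cX\cap\varphi(Q_\rho))$, we have
\[
 L(x,y;\cX_n)\le L^*\le L(x,y;\cX_n\cap U(x,y)).
\]
Thus both \eqref{eq:up} and \eqref{eq:low} follow from a two-sided estimate of $L^*$.

Let $N_\pm$ be Poisson variables with means $(1\pm\delta)n$, independent of the sample. The first $N_\pm$ points of $X_3,X_4,\dots$ form Poisson processes with intensities $(1\pm\delta)nf$. Pull both back to $Q_\rho$. By thinning the one with lower intensity and adding independent points to the other, we obtain homogeneous Poisson processes $\cH^\pm$ on $Q_\rho$ with intensities $\lambda_\pm=(1\pm\delta)^2nf(x)$. By the Chernoff bound, $N_-\le n-2\le N_+$ except with probability $e^{-cn}$. In that case $\cH^-\subset\varphi^{-1}(\cX)\subset\cH^+$, and so
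\begin{equation}\label{eq:sandwich}
 (1-\delta)^pL(0,\rho e_1;\cH^+)\le L^*\le(1+\delta)^pL(0,\rho e_1;\cH^-).
\end{equation}

By scaling, $L(0,\rho e_1;\cH^\pm)$ has the law of $\lambda_\pm^{-p/d}\ell_{t_\pm}$, where $t_\pm=\lambda_\pm^{1/d}\rho$. Since $D(x,y)\ge r$, we have $t_\pm\ge cn^{1/d}$ uniformly in $x,y$. Proposition~\ref{prop:cube} now shows that, except with probability $\exp(-\theta n^\alpha)$,
\[
 \biggl|\frac{L(0,\rho e_1;\cH^\pm)}{\lambda_\pm^{(1-p)/d}\rho}-C\biggr|\le\delta
\]
for both signs. By \eqref{eq:ratios}, $\lambda_\pm^{(1-p)/d}\rho=(1+O(\delta))\,n^{(1-p)/d}D(x,y)$. Hence \eqref{eq:sandwich} gives $n^{(p-1)/d}L^*=(C+O(\delta))D(x,y)$, where the implied constants depend only on $d$ and $p$.
\end{proof}

The space $(M,D)$ is a locally compact length space. When it is complete, its closed bounded sets are compact and any two points are joined by a minimizing geodesic. This is the Hopf--Rinow theorem for length spaces \citep[Section~2.5]{BBI}.

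\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<C$. Let $R$ be the $D$-diameter of $K$, and let $K'$ be the compact set $\{w:D(w,K)\le R+1\}$. By compactness there is $b'>0$ such that $D(x,y)\ge b'$ for all pairs $x,y$ in the supremum. Fix $r\le\eps b'/(4C)$ small enough for Lemma~\ref{lem:local}. In particular, $4r\le b'$.

Put $h=n^{(\alpha-1)/d}$, and let $F_n$ be the event that every point of $K'$ is within $\dist_1$-distance $h$ of a sample point. We can cover $K'$ by $O(h^{-d})$ balls of radius $h/2$, each of probability at least $ch^d$. As $nh^d=n^\alpha$, this gives $\Pr(F_n^c)\le\exp(-\theta n^\alpha)$ for large $n$.

The rest of the argument is deterministic. We assume that $E_n\cap F_n$ occurs and take any pair $x,y$ in the supremum. All terms $o(1)$ are uniform over such outcomes and pairs.

\emph{Upper bound.} Divide a minimizing $D$-geodesic from $x$ to $y$ into $m=\lfloor D(x,y)/(2r)\rfloor$ equal parts, at points $x=z_0,\dots,z_m=y$. Then $2\le m\le R/(2r)$, and each part has $D$-length between $2r$ and $3r$. Choose $v_i\in\cX_n$ with $\dist_1(z_i,v_i)\le h$. By \eqref{eq:D}, $D(z_i,v_i)=o(1)$. So for large $n$ we have $v_i\in K'$ and $r\le D(v_i,v_{i+1})\le4r$. Joining shortest paths at the sample points $v_i$ and using \eqref{eq:up},
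\begin{align*}
 n^{(p-1)/d}L(x,y;\cX_n)
 &\le2n^{(p-1)/d}h^p+(C+\eps)\sum_{i<m}D(v_i,v_{i+1})\\
 &=(C+\eps)D(x,y)+o(1),
\end{align*}
because $n^{(p-1)/d}h^p=n^{(\alpha p-1)/d}\to0$. For large $n$ this is at most $(C+2\eps)D(x,y)$.

\emph{Lower bound.} Consider a shortest path from $x$ to $y$. By the upper bound its cost is $o(1)$, so each of its edges has $\dist_1$-length $o(1)$. By \eqref{eq:D}, for large $n$ every edge that starts in $K'$ has $D$-length less than $r$.

Let $v_0$ be the vertex that follows $x$. Since $D(x,v_0)<r$, it differs from $y$ and is a sample point. As long as $D(x,v_i)<D(x,y)-2r$, let $v_{i+1}$ be the first vertex after $v_i$ with $D(v_i,v_{i+1})\ge r$. Such a vertex exists because $D(v_i,y)>2r$. Both $v_i$ and the predecessor of $v_{i+1}$ lie in $K'$, so $D(v_i,v_{i+1})<2r$. Therefore $v_{i+1}$ differs from $y$ and is a sample point. All vertices between $v_i$ and $v_{i+1}$ lie in $U(v_i,v_{i+1})$, so \eqref{eq:low} bounds the cost of this part of the path from below.

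The construction stops at a vertex $v_m$ with $D(x,v_m)\ge D(x,y)-2r$. Adding the costs of the parts and using the triangle inequality,
\[
 n^{(p-1)/d}L(x,y;\cX_n)\ge(C-\eps)\sum_{i<m}D(v_i,v_{i+1})\ge(C-\eps)\bigl(D(x,y)-3r\bigr).
\]
By the choice of $r$, this is at least $(C-2\eps)D(x,y)$.

Thus the supremum in the theorem is at most $2\eps$ on $E_n\cap F_n$, for all large $n$. The complement of this event has probability at most $\exp(-\theta n^\alpha)$, and $\eps$ was arbitrary.
\end{proof}

\section{Mean convergence and arc length}\label{sec:mean}

It remains to prove Lemmas~\ref{lem:length} and~\ref{lem:mean}. Both proofs use the Mecke formula \citep[Theorem~4.4]{LP}: for measurable $\psi\ge0$,
\[
 \E\sum_{\substack{u_1,\dots,u_k\in\cH\\ \text{distinct}}}\psi(u_1,\dots,u_k;\cH)
 =\int\E\,\psi\bigl(u_1,\dots,u_k;\cH\cup\{u_1,\dots,u_k\}\bigr)\,du_1\cdots du_k .
\]

\subsection{Counting paths}

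\begin{proof}[Proof of Lemma~\ref{lem:length}]
Let $w(z)=\exp(|z|-\beta|z|^p)$. By dominated convergence we can choose $\beta\ge1$ so that $\int_{\R^d}w\le1/2$. Note that $w\le e$. The variable $\exp(\Lambda_t-\beta\ell_t)$ is the product of $w$ over the edges of the shortest path. Bound the factor of the last edge by $e$, and sum over all possible sequences of inner vertices. With $u_0=0$, the Mecke formula gives
\[
 \E\exp(\Lambda_t-\beta\ell_t)
 \le e\sum_{k\ge0}\E\sum_{\substack{u_1,\dots,u_k\in\cH\\ \text{distinct}}}\ \prod_{i=1}^kw(u_i-u_{i-1})
 =e\sum_{k\ge0}\Bigl(\int w\Bigr)^k\le2e.\qedhere
\]
\end{proof}

\subsection{Convergence of the mean}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $z\in\{0,te_1\}$ be an endpoint of the shortest path for $\ell_t$, and let $\xi$ be the length of the edge $zu$ at that endpoint. Since $u\in Q_t$ and $\eta<1/(6\sqrt d)$, the ball of Lemma~\ref{lem:hole} lies in $Q_t$. It therefore contains no point of $\cH$. Its volume is $c|u-z|^d$, with $c=c(d,p)$. The vertex $u$ is either the other endpoint or a point of $\cH$, so the Mecke formula gives
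\[
 \E\xi^p\le t^pe^{-ct^d}+\int_{\R^d}|v|^pe^{-c|v|^d}\,dv\le\kappa,
\]
where $\kappa<\infty$ does not depend on $t$.

Put $a(t)=\E\ell_t$. Take a shortest path from $0$ to $se_1$ through $\cH\cap Q_s$, and one from $se_1$ to $(s+t)e_1$ through $\cH\cap(se_1+Q_t)$. Both cubes lie in $Q_{s+t}$. Join the two paths and delete the vertex $se_1$, replacing its two edges, of lengths $\xi$ and $\xi'$, by a single edge. The new edge costs at most $2^{p-1}(\xi^p+\xi'^p)$. By translation invariance,
\[
 a(s+t)\le a(s)+a(t)+2^p\kappa .
\]
Since $a\le s^p$ on $(0,s]$, iteration gives $a(t)\le(t/s)(a(s)+2^p\kappa)+s^p$. Hence
\[
 \limsup_{t\to\infty}\frac{a(t)}t\le\frac{a(s)+2^p\kappa}{s}\qquad\text{for every }s>0 .
\]
Taking the lower limit as $s\to\infty$ shows that $a(t)/t$ converges to a finite limit $C$.

Finally, $\Lambda_t\ge t$. Lemma~\ref{lem:length} and Jensen's inequality give $t-\beta a(t)\le\log(2e)$, so $C\ge1/\beta>0$.
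\end{proof}

\appendix
\section*{Appendix}

This appendix is not used in the proofs above. It shows that Corollary~\ref{cor:as} can fail on the Euclidean plane when $\dist_p$ is not assumed complete. The idea is to separate $x=(0,1)$ from $y=(0,-1)$ by a strip of low density, which far from the origin is so thin that the sample steps over it.

For $j\ge1$ let
\[
 \sigma_j=\{(s,0):j-\tfrac32\le|s|\le j-\tfrac12\},\qquad
 \tau_j=\bigl([j-1,j]\times\{\pm1\}\bigr)\cup\bigl(\{j\}\times[-1,1]\bigr).
\]
The sets $\sigma_j$ cover the horizontal axis, and $\tau_i$ is at distance at least $1/2$ from $\sigma_j$ whenever $i\ge j$. Fix a nonzero continuous function $0\le\chi\le1$ supported in the unit disc about $(0,5)$. Start with a Gaussian density $f_0$ and $n_0=1$. We obtain a bounded, continuous, positive density $f_j$ from $f_{j-1}$ in three steps.
\begin{enumerate}
\item Lower the density near $\sigma_j$ so that $f_j^{(1-p)/2}\ge5/\delta_j$ on the $\delta_j$-neighborhood of $\sigma_j$, for some $0<\delta_j<1/4$.
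\item Raise it near $\tau_j$ so that $f_j^{(1-p)/2}\le2^{-j}$ on $\tau_j$.
\item Restore the total mass by multiplying by $1+c_j\chi$ for a suitable real number $c_j$.
\end{enumerate}
We confine the first two changes to neighborhoods of radius less than $1/4$, so thin that $|c_j|\le2^{-j}$ and $\|f_j-f_{j-1}\|_1\le2^{-j}/(4n_{j-1})$.

The polygonal curve through $x$, $(j,1)$, $(j,-1)$ and $y$ shows that $\dist_p(x,y)\le3$ for the density $f_j$. Since $f_j$ is bounded, Corollary~\ref{cor:as} applies to it. So we can choose $n_j>n_{j-1}$ such that the event
\[
 A_j=\bigl\{n_j^{(p-1)/2}L(x,y;\cX_{n_j})\le4C\bigr\}
\]
has probability at least $3/4$ when the sample is drawn from $f_j$.

The $f_j$ converge locally uniformly to a continuous positive density $f$, and $\|f-f_j\|_1\le1/(4n_j)$. Samples of size $n_j$ from $f$ and from $f_j$ are therefore within $1/4$ in total variation. Hence $\Pr(A_j)\ge1/2$ under $f$, for every $j$. On the other hand, every curve from $x$ to $y$ meets some $\sigma_j$, and so has length at least $\delta_j$ inside its $\delta_j$-neighborhood. The density there is never raised after stage $j$, so $\dist_p(x,y)\ge5$ for $f$. Thus $n^{(p-1)/2}L(x,y;\cX_n)$ does not converge to $C\dist_p(x,y)$, even in probability.

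\begin{thebibliography}{99}

\bibitem[Beardwood, Halton and Hammersley(1959)]{BHH}
J.~Beardwood, J.~H. Halton and J.~M. Hammersley (1959).
The shortest path through many points.
\emph{Proc. Cambridge Philos. Soc.} 55, 299--327.

\bibitem[Burago, Burago and Ivanov(2001)]{BBI}
D.~Burago, Y.~Burago and S.~Ivanov (2001).
\emph{A Course in Metric Geometry}. American Mathematical Society.

\bibitem[Fern\'andez et~al.(2023)]{FBMG}
X.~Fern\'andez, E.~Borghini, G.~Mindlin and P.~Groisman (2023).
Intrinsic persistent homology via density-based metric learning.
\emph{J. Mach. Learn. Res.} 24. arXiv:2012.07621.

\bibitem[Gallo, Jonckheere and Wences(2026)]{GJW}
S.~Gallo, M.~Jonckheere and A.~H. Wences (2026).
Fermat costs and path-dependent first-passage percolation. arXiv:2611.28268.

\bibitem[Garc\'ia Trillos et~al.(2024)]{GLMM}
N.~Garc\'ia Trillos, A.~Little, D.~McKenzie and J.~M. Murphy (2024).
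Fermat distances: metric approximation, spectral convergence, and clustering algorithms.
\emph{J. Mach. Learn. Res.} 25. arXiv:2307.05750.

\bibitem[Groisman, Jonckheere and Sapienza(2022)]{GJS}
P.~Groisman, M.~Jonckheere and F.~Sapienza (2022).
Nonhomogeneous Euclidean first-passage percolation and distance learning.
\emph{Bernoulli} 28, 255--276. arXiv:1810.09398.

\bibitem[Howard and Newman(1997)]{HN97}
C.~D. Howard and C.~M. Newman (1997).
Euclidean models of first-passage percolation.
\emph{Probab. Theory Related Fields} 108, 153--170.

\bibitem[Howard and Newman(2001)]{HN01}
C.~D. Howard and C.~M. Newman (2001).
Geodesics and spanning trees for Euclidean first-passage percolation.
\emph{Ann. Probab.} 29, 577--623.

\bibitem[Hwang, Damelin and Hero(2016)]{HDH}
S.~J. Hwang, S.~B. Damelin and A.~O. Hero III (2016).
Shortest path through random points.
\emph{Ann. Appl. Probab.} 26, 2791--2823. Statements are cited from arXiv:1202.0045.

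\bibitem[Last and Penrose(2017)]{LP}
G.~Last and M.~Penrose (2017).
\emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[Talagrand(1995)]{Tal}
M.~Talagrand (1995).
Concentration of measure and isoperimetric inequalities in product spaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81, 73--205.

\end{thebibliography}
\end{document}
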